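# Four-dimensional symplectic maps of standard type with polynomial integrals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the rational four-dimensional symplectic maps of standard type that have an integral quadratic in each of $x_n$ and $x_{n+1}$. Apart from three elementary classes there are five families, and each is completely integrable. One is McLachlan's. Another discretizes a cubic Hénon–Heiles oscillator. For integrals of arbitrary degree, in any dimension, we show that a generic polar hypersurface forces the map to be the discrete Garnier system.

&nbsp;

McLachlan [1] looked for analogues, with two degrees of freedom, of the integrable maps of McMillan [2] and Suris [3]. Testing several forms of potential by computer algebra, he found one nontrivial family, which discretizes a quartic oscillator. He found none for cubic oscillators, and suggested that his family is the only one. Suris [4] identified it as a discrete Garnier system, proved it completely integrable in any dimension, and extended it to symmetric spaces [5]. Further four-dimensional maps with polynomial integrals have been constructed since [6–8], but we know of no classification of those of standard type. Here we give one for biquadratic integrals, with no assumption on the potential or on how the integral depends on the time-step. It confirms McLachlan's suggestion within his ansatz, and shows that one more power of $\varepsilon$ in the integral admits a cubic oscillator. We then remove the bounds on the degree and the dimension for forces with generic poles.

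We write a map of standard type as
$$x_{n+1}+x_{n-1}=F(x_n),\qquad F=\nabla W, \tag{1}$$
with $F$ real and rational. A discretization of $\ddot x=f(x,0)$ has $F=2x+\varepsilon f(x,\varepsilon)$. With $(x,y)=(x_n,x_{n+1})$, the map preserves the bracket $\{x_i,y_j\}=\delta_{ij}$. An integral is a nonconstant polynomial satisfying
$$\Phi(y,x)=\Phi(x,F(x)-y). \tag{2}$$
It is *biquadratic* if it has degree at most two in $x$ and at most two in $y$. It is then *nondegenerate* if its Hessian in $y$ is not identically singular.

Euclidean motions, applied to every $x_n$, preserve the form (1). Up to these, we regard three kinds of potential in the plane as elementary:

- *Separable:* $W=w_1(x_1)+w_2(x_2)$.
- *Harmonic:* with $z=x_1+ix_2$, the map splits into a scalar recurrence for $z_0,\bar z_1,z_2,\dots$ and its conjugate.
- *Noether:* either $W$ is central, or $Nx\cdot F=2j$ is constant for an invertible symmetric matrix $N$. Then $(x\wedge y)^2$, respectively $(Nx\cdot y-j)^2$, is an integral.

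**Theorem 1.** *Let (1) have two degrees of freedom and a biquadratic integral. Then, after a Euclidean motion, $W$ is elementary or is one of*
$$\begin{aligned}
&\text{(I)}&& c\ln(k+x\cdot Nx),\qquad N\text{ symmetric and invertible},\\
&\text{(II)}&& c\ln x_1+(\kappa+\lambda x_2^2)/x_1,\qquad\lambda\ne0,\\
&\text{(III)}&& x_1x_2-\tfrac12x_2^2+ex_2+c\ln x_1,\\
&\text{(IV)}&& -x_1x_2+e(x_1+x_2)+c_1\ln x_1+c_2\ln x_2,\\
&\text{(V)}&& -\tfrac12|x|^2+ex_1+c\ln|x|.
\end{aligned}$$
*If the integral is nondegenerate, the Noether class may be omitted. Each of (I)–(V) has two independent polynomial integrals in involution, one of them biquadratic.*

Family (I) is that of [1,4]. Family (V) is a real form of a map whose two integrals were found by Carstea and Takenawa [8], and (IV) is a close relative of it. In suitable linear variables (III) is a Bäcklund transformation of the period-five dressing chain [9–11]. What is new is the completeness of the list and, as far as we know, family (II). The exact discretization of the same oscillator in [12] is many-valued and is not of standard type.

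We begin by symmetrizing the integral. If $\Phi(x,y)$ satisfies (2), so does $\Phi(y,x)$, and we may use their sum unless it is constant. In that event we take $\Phi$ antisymmetric and use $\Phi^2$. An antisymmetric biquadratic $\Phi$ is odd about $y=F/2$, hence affine in $y$ and in $x$, so its square is still biquadratic. Thus we may assume
$$\Phi(x,y)=\Phi(y,x)=\Phi(x,F(x)-y). \tag{3}$$
For $\Phi=y\cdot A(x)y+b(x)\cdot y+\Phi(x,0)$, with $A$ a symmetric matrix, the second equality is
$$AF=-b. \tag{4}$$
Let a superscript $(j)$ denote the homogeneous part of degree $j$. The first equality gives
$$Q(x,y):=y\cdot A^{(2)}(x)y=Q(y,x),\qquad b^{(2)}(x)\cdot y=x\cdot A^{(1)}(y)x,\qquad b^{(1)}=Bx,\quad B=B^T. \tag{5}$$

Suppose first that $\det A\equiv0$, so that $A$ is a polynomial times $vv^T$, where $v$ has coprime entries. If $v$ is constant, say $(1,0)$, then $\Phi$ is free of $y_2$ and hence of $x_2$, and $W$ is separable. Otherwise we may take $A=vv^T$, with $v=Nx+e$ and $N^T=\pm N$. By (4), $v\cdot F$ is affine.

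If $N$ is invertible, translate so that $e=0$. Then (5) makes $v\cdot F$ constant, and zero if $N$ is skew. This is the Noether class. If $N$ has rank one, we may take $v=(x_1,e_2)$ with $e_2\neq0$, and (5) says that $v\cdot\nabla U$ is constant for $U=W+x_2^2$. The rational functions $x_1\partial_1U$ and $\partial_2U$ are then constant on the transcendental curves $x_1\propto\exp(x_2/e_2)$. Hence they are constant, and $W$ is separable.

From now on $\det A\not\equiv0$. Our method is to study the complex curves on which $F$ has poles. A closed rational 1-form on $\mathbb C^n$ is the differential of $\sum c_j\ln C_j+R$, with the $C_j$ irreducible polynomials and $R$ rational. So if $F$ has a pole of order $m$ on $C=0$, then $C^mF$ restricts there to a nonzero multiple of $\nabla C$. By (4), $C^m$ divides $\det A$, and
$$A\nabla C=C\,\xi_C,\qquad \xi_C\text{ affine}. \tag{6}$$
We call any irreducible curve satisfying (6) *invariant*. The same equation governs boundaries in the work of Bakry, Orevkov and Zani [13], though we do not use their results. If all poles are simple, then $W=\sum c_j\ln C_j+P$ with $P$ a polynomial, and
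$$A\nabla P+b=-\sum c_j\xi_{C_j}\quad\text{is affine}. \tag{7}$$

We use complex motions to bring a non-isotropic line to $x_1=0$. This is harmless. If $W$ separates in complex orthonormal coordinates, its real Hessians commute, so it separates in real ones. In the other outcomes the lines used are uniquely determined, hence real, or form a conjugate-invariant pair as in (I).

If $\nu\cdot x$ divides the leading form of an invariant curve, the leading terms of (6) give $A^{(2)}(x)\nu=0$ on $\nu\cdot x=0$. For $\nu=(1,0)$, the symmetry of $Q$ then gives
$$Q=q_1x_1^2y_1^2+q_2x_2^2y_2^2+2q_3x_1x_2y_1y_2+2q_4x_1y_1(x_1y_2+x_2y_1). \tag{8}$$
For isotropic $\nu$, symmetry and reality give, with $\zeta=y_1+iy_2$,
$$Q=q(z^2\bar\zeta^2+\bar z^2\zeta^2)+2\rho z\bar z\zeta\bar\zeta,\qquad q,\rho\text{ real}. \tag{9}$$
If the line $x_1=0$ is itself invariant, then
$$\begin{gathered}A_{11}=x_1(q_1x_1+2q_4x_2+k_1),\qquad A_{12}=x_1(q_4x_1+q_3x_2+k_2),\\
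A_{22}=q_2x_2^2+k_3x_1+k_4x_2+k_5,\qquad b^{(2)}=(k_1x_1^2+2k_2x_1x_2+k_3x_2^2,\;k_4x_2^2).\end{gathered} \tag{10}$$

The classification takes five steps:

(i) Restrict the nonlinear invariant curves, and show that poles on them are simple.

(ii) Treat forces with a pole on an isotropic line.

(iii) Treat forces with a multiple pole on any other line.

(iv) Treat the remaining forces with $\deg P\le1$.

(v) Treat those with $\deg P\ge2$.

**(i)** We need three facts about nonlinear invariant curves. Let $\gamma(C)\ge1$ be the number of points of $C$ whose normal is parallel to a generic vector $p$. It equals the class of $C$ unless $C$ *touches infinity*, that is, has a branch tangent to the line at infinity.

(a) *The sum of $\gamma(C)$ over all such curves is at most 2. It is at most 1 if $\det A^{(2)}\equiv0$ and $Q$ is not a nonzero multiple of $(x\cdot y)^2$.*

Let $\nu(x)$ be a normal field on $C$ that equals $p$ at one of these points. On $C$ we have $p\cdot Ap=(p-\nu)\cdot A(p-\nu)$, so $p\cdot A(x)p$ has a double zero on the tangent line there. Restrict this function to the line $p\cdot x=h$. Its discriminant is a polynomial in $h$ of degree at most 2, with $h^2$ coefficient proportional to $\det A^{(2)}(p)$. The tangent lines are distinct for generic $p$, so if the bound fails, the discriminant vanishes identically.

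Then $p\cdot A(x)p$ is either a function of $h$ alone or a square in $x$. In the first case it has more zeros than its degree, so $A=0$. In the second it equals $r(p)\ell(x,p)^2$ with $r,\ell$ polynomials and $\ell$ affine in $x$. If $\ell$ depends on $p$, then $\det A\equiv0$. If not, $\det A\propto\ell^4$ has no nonlinear factor. Each outcome is a contradiction.

(b) *If the irreducible central conic $C=k+x\cdot Nx$ is invariant, then $y\cdot Ay=\mu(\tau\cdot y)^2+C\,r(y)$, where $\tau=(Nx)^\perp$, $\mu$ is constant and $r$ is a constant quadratic form.*

On $C$ we have $A=\mu\tau\tau^T$, with $\mu$ regular and bounded, hence constant. The remainder is divisible by $C$.

(c) *If an invariant curve touches infinity in the direction $x_1=0$, then $q_4=0$ in (8). If it touches infinity anywhere and $A^{(1)}=0$, then $\det A^{(2)}\equiv0$.*

Along the branch, $x_1$ and $x_2$ grow like $s^i$ and $s^j$ with $0<i<j$, and the normal is asymptotic to $(jx_2,-ix_1)$. The dominant term in the first row of (6) gives $q_4=0$. If $A^{(1)}=0$, the dominant terms remaining in the two rows give $jq_1=iq_3$ and $jq_3=iq_2$, so $q_1q_2=q_3^2$. For an isotropic direction the calculation is the same in the coordinates $z,\bar z$, using (9).

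A multiple pole on a nonlinear curve requires $\det A\propto C^2$, with $C$ a real conic. If $C$ is central, (b) gives $\det A=C\,(\mu\,r(Nx)+C\det r)$. So $\mu=0$, and the pole is simple after all. If $C$ is a parabola, (c) gives $\det A^{(2)}=(q_1q_2-q_3^2)x_1^2x_2^2$, which is not a nonzero multiple of $x_1^4$. Thus multiple poles lie on lines.

**(ii)** Suppose $F$ has a pole on an isotropic line. After a real translation, both $z=0$ and $\bar z=0$ are invariant, so
$$y\cdot Ay=(qz^2+kz)\bar\zeta^2+2\rho z\bar z\zeta\bar\zeta+(q\bar z^2+\bar k\bar z)\zeta^2 .$$
Here $\det A\propto z\bar z\Delta$, with $\Delta=|qz+k|^2-\rho^2z\bar z$. A rotation makes $k$ real. With $\phi=F_1+iF_2$, equations (4) and (5) become
$$(qz+k)\bar\phi+\rho\bar z\phi=-\big(kz+h_0+(h_1\bar z+h_2)/z\big),\qquad h_0\text{ real}. \tag{11}$$
The gradient condition says that $\partial_{\bar z}\bar\phi$ is real, and $W$ is harmonic when it vanishes.

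If $\rho=0$, then $\partial_{\bar z}\bar\phi=-h_1/(qz^2+kz)$, so $h_1=0$ and $W$ is harmonic. If $\rho\ne0$ and $k=0$, then $q^2\ne\rho^2$ and
$$(q^2-\rho^2)\,z\bar z\,\partial_{\bar z}\bar\phi=-qh_1\bar z/z-\rho(\bar h_1z+\bar h_2)/\bar z .$$
This is real only if $h_1=h_2=0$, and again $W$ is harmonic.

If $\rho k\neq0$, then $\Delta=0$ is a real line or a circle of nonzero radius, so all poles are simple. Were $\deg P\le1$, a translation would remove $P$, and (5) and (7) would make $A$ even. The new origin would be a centre of $z\bar z\Delta$, so it would be $z=0$, contradicting $k\ne0$.

Hence $l=\deg P\ge2$ and $A^{(2)}\nabla P^{(l)}=0$, which requires $q=\pm\rho$. If $q=\rho$, then $Q\propto(x\cdot y)^2$, which Euler's identity for $P^{(l)}$ excludes. So $q=-\rho$ and $Q\propto(x\wedge y)^2$. This is not of the form (8), so the line $\Delta=0$ is not polar. Solving (11) shows that $\phi$ grows at most linearly, so $l=2$ and $\phi=\lambda z+e+c/\bar z$. The coefficients of $z$, $\bar z$ and $1$ in (11) give
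$$q\bar e=-k,\qquad k\lambda=qe,\qquad q(c-\bar c)=k\bar e+h_0 .$$
Thus $e$ and $c$ are real and $\lambda=-1$. This is (V).

**(iii)** Put $(t,s)=(x_1,x_2)$, and let $t=0$ be a multiple pole. There $F_1$ is more singular than $F_2$, so the first row of (4) gives $q_4=k_1=0$ in (10). Then (4) reads
$$\begin{aligned}q_1\,tW_t+\beta W_s&=-(r/t+2k_2s+B_{11}),\\ \beta\,tW_t+(k_3t+\delta)W_s&=-(B_{12}t+h),\end{aligned} \tag{12}$$
where
$$\beta=q_3s+k_2,\qquad \delta=q_2s^2+k_4s+k_5,\qquad r=k_3s^2+B_{12}s+r_0,\qquad h=k_4s^2+B_{22}s+h_0 .$$
The determinant of this system is $\Delta=q_1k_3t+q_1\delta-\beta^2\not\equiv0$. When $k_3\neq0$, we translate $s$ so that $B_{12}=0$.

*Suppose $q_1k_3=0$.* By Cramer's rule, $W=w/t+c\ln t+w_0+w_1t$, where $w\ne0$, $w_0'$ and $w_1$ are rational in $s$. Comparing powers of $t$ gives
$$q_1w-\beta w'=r,\qquad \beta w=\delta w', \tag{13a}$$
$$q_1c+\beta w_0'=-2k_2s-B_{11},\qquad \beta c+\delta w_0'+k_3w'=-h, \tag{13b}$$
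$$q_1w_1+\beta w_1'=0,\qquad \beta w_1+\delta w_1'+k_3w_0'=-B_{12}. \tag{13c}$$

If $k_3\ne0$, then $q_1=0$, $w_1$ is constant, and $\beta^2w_1=k_3(2k_2s+B_{11})$. Since $\beta\neq0$, this forces $q_3\ne0$ and $w_1=k_2=B_{11}=w_0'=0$. Now $q_3sw'=-k_3s^2-r_0$, and $r_0=0$ because $w$ is rational. This is (II).

If $k_3=0$, then $r\ne0$ and $\deg r\le1$. For $\beta=0$ we get $w'=w_1=0$, and $W$ is separable. If $\beta$ is a nonzero constant, (13a) makes $w$ a polynomial and $\delta$ of degree exactly one. But then the $s^2$ terms of (13b) give $2k_4=k_4$, a contradiction. So we may normalize $\beta=s$. By (13b), $w_0'=\sigma/s$ with $\sigma$ constant, $k_4=0$ and $\sigma k_5=0$. Also $w'/w=s/(q_2s^2+k_5)$. There are two possibilities.

- If $k_5=0$, then $w\propto s^{1/q_2}$ and $r=(q_1-1/q_2)w$. Hence $q_2=1$, $q_1\ne1$ and $B_{12}\ne0$. But (13c) gives both $w_1\propto s^{-q_1}$ and $(1-q_1)sw_1=-B_{12}$, a contradiction.
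- If $k_5\neq0$, then $\sigma=0$ and $w$ is even, with $w''(0)\neq0$. So $r$ is constant and $B_{12}=w_1=0$. Now (13a) gives $q_1=2$ and $w=\kappa+\lambda s^2$. This is (II).

*Suppose $q_1k_3\ne0$,* and take $q_1=1$. Since $\Delta$ is not a square, the conjugate of $t=0$ cannot be a second double factor of $\det A=t^2\Delta$. So the line and all coefficients are real. Cramer's rule gives, for large $t$, an expansion $W=c\ln t+\sum_{j\ge1}w_jt^{-j}$ with the $w_j$ polynomials in $s$. From (12), $k_2=0$ and
$$\begin{gathered}k_3w_1'=-h-c\beta,\qquad w_1-\beta w_1'=k_3s^2+r_0,\\ jw_j=\beta w_j'\ \ (j\ge2),\qquad k_3w_{j+1}'=j\beta w_j-\delta w_j'\ \ (j\ge1).\end{gathered}$$
The first two equations show that $q_3\ne\frac12$, and that $k_4\neq0$ implies $q_3=\frac13$.

If $w_2\ne0$, then $w_2$ and $w_3$ are multiples of $s^{2/q_3}$ and $s^{3/q_3}$. Since $k_3w_3'=(\beta^2-\delta)w_2'$, the polynomial $\beta^2-\delta$ is a multiple of $s^{1/q_3}$. If it is nonzero, then $q_3=1$ and $k_4\ne0$. If it is zero, then $k_3w_2'=\beta r$ is cubic and $q_3=\frac12$. Both are excluded. Hence $w_j=0$ for all $j\ge2$, and $\beta w_1=\delta w_1'$.

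If $k_4=0$, then $w_1$ is quadratic. It is also even, because either $w_1'/w_1=\beta/\delta$ is odd or $\beta=\delta=0$. This is (II). If $k_4\ne0$, then $w_1=-(k_4/3k_3)s^3+3k_3s^2+r_0$. The $s^4$ and $s^3$ terms of $\beta w_1=\delta w_1'$ give $q_2=\frac19$ and $k_3^2+3k_4^2=0$, which is impossible for real coefficients.

**(iv)** Now all poles are simple and none lies on an isotropic line. If $\deg P\le1$, translate so that $P=0$. Then $A$ is even, by (5) and (7).

A nonlinear polar curve $C$ cannot touch infinity. For by (c), $\det A$ would then be an even quadratic, and $C$ would be a central conic. So by (a), $C$ has class 2 and is a central conic. Its conjugate and its reflection in the origin are also invariant. By (a) again, $C$ is real, is centred at the origin, and is the only nonlinear polar curve.

If $x_1=k\ne0$ is a polar line, then $A_{11}$ and $A_{12}$ are constant multiples of $x_1^2-k^2$. By (8), $A_{12}=0$ and $A_{22}$ depends only on $x_2$. All polar curves are then lines parallel to the axes, and $W$ is separable. So we may suppose that every polar line passes through the origin.

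The conic and the line $x_1=0$ cannot both be polar. If they were, (b) evaluated at the origin would give $r\propto y_2^2$, with $\mu$ and $r$ nonzero. Comparing $A_{11}$ and $A_{12}$ with (10) gives in turn $\tau_1\propto x_1$, $q_4=0$ and $\tau_2\propto x_2$. Then $x\cdot Nx\propto x_1x_2$, and $A_{22}$ contains $x_1x_2$, contrary to (10). The conic alone gives (I), and a single line gives a separable $W$.

If there are several lines, $x_1=0$ and $x_2=\sigma x_1$, then $A^{(0)}=0$, and (6) gives
$$q_4(1-2\sigma^2)=\sigma(q_1-q_3),\qquad \sigma q_4=\sigma^2(q_2-q_3).$$
If $q_4=0$, then $\sigma=0$, since otherwise $q_1=q_2=q_3$ and $\det A\equiv0$. So $W$ is separable. If $q_4\ne0$, then $\sigma$ is unique, and the two lines have
$$\xi=(q_1x_1+2q_4x_2,\;q_4x_1+q_3x_2),\qquad \xi=\big((q_3-2\sigma q_4)x_1,\;q_4x_1+q_2x_2\big).$$
These have opposite nonzero curls. Since $B$ is symmetric, the two residues $c_j$ are equal. This is (I) with $k=0$.

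**(v)** Let $l=\deg P\ge2$, so that $A^{(2)}\nabla P^{(l)}=0$. After rotating and rescaling $\Phi$, the form $Q$ is $0$, or $x_2^2y_2^2$, or $(Nx\cdot y)^2$ with $N=\pm N^T$ invertible. By Euler's identity $N$ is not scalar. So by (a), a nonlinear polar curve is unique, is real, and touches infinity. Since $\deg\det A\le3$, it does so in a real direction. If $l=2$ and there are no poles, $W$ is separable.

*For $Q=(Nx\cdot y)^2$,* put $v=Nx$ and $u=v^\perp$. Then $\nabla P^{(l)}=gu$ with $g$ a polynomial, and the cubic part of $\det A$ is $K=u\cdot A^{(1)}u$. Take the scalar product of $u$ with the terms of degree $l$ in (7):
$$gK=0\quad(l\ge3),\qquad gK=-x\cdot A^{(1)}(u)x\quad(l=2). \tag{14}$$
If $K=0$, then $v\cdot y$ divides $y\cdot A^{(1)}y$, and a translation gives $A=vv^T+A^{(0)}$ with $A^{(0)}\neq0$. By (7), $u\cdot A^{(0)}\nabla P$ then has degree at most 2. So $l=2$ in every case.

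The asymptotic directions of polar curves are eigenvectors of $N$. For skew $N$ they are isotropic, so there are no poles. For symmetric $N$, the condition $v\cdot\nabla P^{(2)}=0$ lets us take
$$N={\rm diag}(1,-1),\qquad P=\lambda x_1x_2+e_1x_1+e_2x_2 .$$
Then (14) reads $\lambda K(x_1,x_2)=-K(x_2,x_1)$. A nonlinear polar curve would make $K$ divisible by one of $x_1^2,x_2^2$, hence by both, so $K=0$. But then $\det A$ is an even quadratic after translation, and defines no parabola. The polar curves are therefore lines parallel to the axes.

Take one of them as $x_1=0$, and translate $x_2$ so that $k_2=0$ in (10). The quadratic terms of (7) give
$$k_1=-e_1,\qquad k_3=0,\qquad k_4=-e_2,\qquad e_2=-\lambda e_1,\qquad e_1=-\lambda e_2 .$$
Each $\xi_{C_j}$ has linear part $\pm v$, so the symmetry of $B$ gives $k_5=0$. Then $\det A=x_1x_2(e_1e_2-e_2x_1-e_1x_2)$. This forces $e_1e_2\ne0$ and $\lambda^2=1$. After a reflection we have (IV).

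*For $Q=qx_2^2y_2^2$, with $q=0$ or $1$,* write $A_{11}=\alpha$, $A_{12}=\beta$ and $A_{22}=D=qx_2^2+\delta$. Here $\alpha,\beta,\delta$ are affine, with derivatives $\alpha_i,\beta_i,\delta_i$, and
$$b^{(2)}=x_1^2\nabla\alpha+2x_1x_2\nabla\beta+x_2^2\nabla\delta .$$

Suppose $l\ge3$. For $q=1$ we have $P^{(l)}\propto x_1^l$, and the terms of degree $l$ in (7) make $\alpha$ and $\beta$ constant. For $q=0$ we have $A^{(1)}\nabla P^{(l)}=0$ with $A^{(1)}\neq0$, and a rotation gives the same conclusions. The first row of (7) is
$$\alpha\,\partial_1P+\beta\,\partial_2P=-\delta_1x_2^2+\text{affine}.$$
Since $\deg\partial_2P\le l-2$, we get $\alpha=0$, and so $\beta\ne0$. The second row, restricted to $x_2=0$, then forces $l=3$ and $\delta_1\ne0$. But now $\deg\partial_2P=2$, a contradiction. So $l=2$.

Let $q=1$, so that $P^{(2)}=\lambda x_1^2/2$ with $\lambda\neq0$. The quadratic terms of (7) give
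$$\delta_1=(\lambda+1)\alpha_1=(\lambda+2)\beta_2=\lambda\alpha_2+2\beta_1=\lambda\beta_1+\alpha_2=0 .$$
If $\alpha$ is constant, $\det A$ depends only on $x_2$. If $\beta=0$, then $\det A=\alpha(x_1)D(x_2)$. In both cases $W$ is separable. Otherwise $\det A$ is an irreducible cubic, of the form $\alpha(x_1)D(x_2)-\text{const}$ (for $\lambda=-1$) or $\alpha(x_2)D(x_2)-\beta(x_1)^2$ (for $\lambda^2=2$). Modulo this cubic, the second component of $A\nabla\det A$ is
$$D\,(\alpha_1\beta-2\beta_1\alpha+\alpha_2D+\alpha D').$$
Both factors have degree exactly two. So the cubic is not invariant, and there are no poles.

Let $q=0$ and $\nabla P^{(2)}=\Lambda x$. A nonlinear polar curve would be a parabola, $x_1=\kappa x_2^2$. The affine function $p\cdot A(x)p$ then vanishes on the tangent line with normal $p$, so up to a constant factor it is $p_1(p\cdot x)+p_2^2/4\kappa$. The two rows of (7) give $\Lambda_{11}=-1$ and $\Lambda_{11}=-2$, which is absurd.

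So let $x_1=0$ be polar. By (7) and (10), $k_3=0$ and
$$\begin{gathered}k_1(\Lambda_{11}+1)+k_2\Lambda_{12}=k_1\Lambda_{12}+k_2(\Lambda_{22}+2)=0,\\ k_2\Lambda_{11}=(k_2+k_4)\Lambda_{12}=k_4(\Lambda_{22}+1)=0 .\end{gathered}$$
If $\Lambda_{12}=0$, then $k_2=0$ or $k_1=k_4=0$. All polar lines are then parallel to the axes, and $W$ is separable.

If $\Lambda_{12}\ne0$, nondegeneracy requires $k_2\neq0$, say $k_2=1$. Then $\Lambda_{11}=0$, $k_4=\Lambda_{22}=-1$ and $k_1=-\Lambda_{12}=\pm1$. A reflection and a translation give $\Lambda_{12}=1$ and $k_5=0$, so that $\det A=x_1(x_2-x_1)$. The second factor fails (6), so $x_1=0$ is the only pole. Finally, the symmetry of $B$ removes the term of $P$ linear in $x_1$. This is (III), and the list is complete.

We now give the two integrals of each family. Write $x=(u,v)$ and $y=(U,V)$. The biquadratic integrals below are symmetric, so their conservation is just equation (4).

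For (I), put $C(x)=k+x\cdot Nx$, $J=x\cdot y$ and $H=x\cdot N^{-1}x+y\cdot N^{-1}y$. The integrals are
$$\Phi=C(x)C(y)-2c\,x\cdot N^2y,\qquad \Psi=J^2-2cJ+kH. \tag{15}$$
With $E=C(x)-C(y)$ we have $\{J,\Phi\}=-2kE$ and $\{H,\Phi\}=4(J-c)E$, so $\{\Psi,\Phi\}=0$.

For (II), put $J=uU+vV/2$ and $H=u+U+(v^2+V^2)/4\lambda$. The integrals are
$$\Phi=u^2U^2-cuU+\kappa(u+U)+\lambda(uV^2+Uv^2)-2\lambda^2vV,\qquad \Psi=J^2-cJ+\kappa H. \tag{16}$$
Here $\{J,\Phi\}=\kappa(U-u)$ and $\{H,\Phi\}=(2J-c)(u-U)$, so again $\{\Psi,\Phi\}=0$. In both families the leading forms of $\Phi$ and $\Psi$ are independent.

For (III) the integrals are
$$\begin{aligned}\Phi&=uU(2v+2V-u-U-e)-vV(v+V-e)+c(u+U-v-V),\\ \Psi&=(uU-c)(V-u)(v-U)(e-v-V).\end{aligned}$$
The map sends the four factors of $\Psi$ to $U(V-u)$, $e-v-V$, $(uU-c)/U$ and $v-U$, so it preserves their product. Their logarithmic derivatives along the flow of $\Phi$ are $u-U$, $2v+V-u-e$, $U-v-2V+e$ and $V-v$. These sum to zero.

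For (IV), put $p=uU-c_1$, $q=vV-c_2$, $g=e-u-V$ and $h=e-U-v$. The integrals are
$$\Phi=(p-q)(p-q+c_1-c_2)+ep(e-u-U)+eq(e-v-V),\qquad \Psi=pqgh .$$
The map sends $(p,q,g,h)$ to $(Ug,Vh,q/V,p/U)$. With $E=2(p-q)+c_1-c_2$, the four logarithmic derivatives are $e(u-U)$, $e(v-V)$, $E+e(V-u)$ and $-E+e(U-v)$. These too sum to zero. In (III) and (IV), $\Phi$ is nonconstant on a component of $\Psi=0$, so the integrals are independent.

For (V), set instead $(u,v,U,V)=(z,\bar z,\bar\zeta,\zeta)$, which multiplies the bracket by a constant. The map becomes (IV) with $c_1=c_2=c$, followed by the exchange $(u,U)\leftrightarrow(v,V)$. The exchange preserves $\Phi$ and $\Psi$, which are therefore real integrals of (V). This proves Theorem 1. ∎

We can now return to the questions of [1]. In (II), substitute $(u,v)=(1+\varepsilon x_1,\varepsilon x_2)$ and take $c=6+\varepsilon a_1$, $\kappa=4+\varepsilon a_1$, $\lambda=1+\varepsilon a_2/2$. The result is $x_{n+1}-2x_n+x_{n-1}=\varepsilon f(x_n,\varepsilon)$, with
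$$f_1=\frac{a_1x_1-6x_1^2-2\varepsilon x_1^3-(1+\varepsilon a_2/2)x_2^2}{(1+\varepsilon x_1)^2},\qquad f_2=\frac{(a_2-2x_1)x_2}{1+\varepsilon x_1}. \tag{17}$$
This is a rational, completely integrable discretization of standard type of the Hénon–Heiles system $\ddot x=\nabla V_0$, where
$$V_0=\tfrac12(a_1x_1^2+a_2x_2^2)-2x_1^3-x_1x_2^2$$
and $a_1,a_2$ are arbitrary. After subtracting a constant and dividing by $2\varepsilon^2$, the integral $\Phi$ in (16) takes the form $\frac12|x-y|^2+\varepsilon\Phi_1+\varepsilon^2\Phi_2$. The ansatz of [1] stops at $\varepsilon\Phi_1$.

With that ansatz, uniqueness does hold. *If $\frac12|x-y|^2+\varepsilon\Phi_1$ is an integral, with $\Phi_1$ symmetric, biquadratic and independent of $\varepsilon$, then for all small $\varepsilon$ the potential is separable or of type (I).*

Indeed, the integral is nondegenerate, and the Hessian of $W$ at the origin tends to twice the identity. This excludes harmonic potentials and (III)–(V). For (II), let $\nu$ be the unit normal of the polar line. Step (iii) showed that $\nu\cdot A(x)\nu=(\gamma_0+\gamma_1\,\nu\cdot x)^2$ with $\gamma_1\ne0$. Comparing terms gives $\gamma_0^2\to\frac12$ and $\gamma_1=O(\varepsilon)$. It also gives $Q_1(x,\nu)=\mu(\nu\cdot x)^2$ with $\mu=\gamma_1^2/\varepsilon$, where $Q_1$ is the quartic part of $\Phi_1$. Such an identity holds either for finitely many $\nu$, or for all $\nu$ with a single $\mu$. So $\mu$ has finitely many possible values, which contradicts $0\neq\mu\to0$.

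The method extends to $n$ degrees of freedom and to integrals of any degree, provided the poles are in general position. Constraining a curve through the complex geometry of a polynomial integral is familiar from billiards [14].

**Theorem 2.** *Let $F$ be a real rational gradient on $\mathbb R^n$, $n\ge2$. Suppose it has a pole on a hypersurface $C=0$ of degree at least 2, whose complex projective closure is smooth and transversal to the hyperplane at infinity. If (1) has a polynomial integral, then $C$ is a quadric.*

*Suppose further that $F$ has no other poles, and translate so that $C=k+x\cdot Nx$. If $N^2$ has distinct eigenvalues, then $W=c\ln C$ up to a constant.*

So a single polynomial integral forces the map to be the discrete Garnier system of [4]. Some condition on $N$ is needed, since every central force conserves angular momentum.

To prove the theorem, let $\Phi$ satisfy (3). Let $d$ be its degree in $y$, which is even, and let $a(x,y)$ be its part of degree $d$ in $y$. By symmetry, $a$ has degree at most $d$ in $x$, and $a(y,x)$ is the part of $\Phi$ of degree $d$ in $x$.

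We first work in the local ring $\mathcal O$ of a polar hypersurface $t=0$. Write $F=t^{-m}u$, complete $u$ to a basis of $\mathcal O^n$, and let $(\xi,\eta)$ be the corresponding coordinates of $y$. By (3), the coefficient $\varphi(\xi)$ of a monomial $\eta^\iota$ in $\Phi$ satisfies
$$\varphi(t^{-m}-\xi)=(-1)^{|\iota|}\varphi(\xi).$$
So $\varphi$ is $g(\theta)$ or $(1-2t^m\xi)g(\theta)$, where $\theta=\xi-t^m\xi^2$. Comparing coefficients from the lowest power of $\xi$ upwards shows that $g\in\mathcal O[\theta]$. Since $\deg\varphi\le d-|\iota|$, two conclusions follow:
$$\text{if }j+|\iota|=d,\text{ the coefficient of }\xi^j\eta^\iota\text{ is divisible by }t^{m\lceil j/2\rceil}; \tag{18}$$
$$\text{modulo }t,\text{ only terms }\xi^j\eta^\iota\text{ with }2j+|\iota|\le d\text{ survive}. \tag{19}$$

Fix a generic $p$, and homogenize $a(\cdot,p)$ to a form $\hat a(x,x_0)$ of degree $d$. For each point $x^i$ of $C$ with normal $p$, put
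$$X_i=(x^i,1),\qquad \tau_i=p\cdot x-(p\cdot x^i)x_0 .$$
By biduality, a generic tangent hyperplane touches $C$ only once. Hence $\tau_i(X_j)=-\tau_j(X_i)\ne0$ for $i\neq j$.

At $x^i$, give weight 2 to $\tau_i$ and weight 1 to the tangential coordinates. Then $t=C$ has weight at least 2, and the coordinates $\eta$ of $p$ have weight at least 1. By (18), $a(\cdot,p)$ vanishes to weighted order at least $d$ at $x^i$. If $m\ge2$, it vanishes there to ordinary order $d$.

Now use as coordinates $\tau_i$, $\tau_j$ and $n-1$ linear forms $s$ vanishing at both $X_i$ and $X_j$. The weighted order at $X_i$ says that every monomial of $\hat a$ contains $\tau_i$ at least as often as $\tau_j$. The order at $X_j$ says the reverse. Hence $\hat a=G(\tau_i\tau_j,s)$ for some polynomial $G$. Writing $D_i$ for the derivative of $\hat a$ along $X_i$, we obtain
$$\tau_iD_j+\tau_jD_i=0. \tag{20}$$
If there are three or more points, (20) forces every $D_i$ to vanish.

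Let $l=\deg C\ge3$. The $X_i$ are the common zeros of $C$ and of its $n-1$ derivatives in directions orthogonal to $p$. For generic $p$ none lies at infinity, by transversality, and the intersection is reduced, by generic smoothness of the Gauss map. The homogeneous ideal of this complete intersection is generated in degrees $l$ and $l-1$, so it contains no linear form. The $X_i$ therefore span $\mathbb C^{n+1}$, and $\hat a=0$. This contradiction proves that $C$ is a quadric.

For $C=k+x\cdot Nx$, put $M=N^{-1}$. There are two points, $\pm x^1$, parallel to $Mp$. We claim that $G$ depends on its first argument, or equivalently that $D_1\neq0$. If not, $a(x,p)$ is homogeneous of degree $d$ in $x$, hence symmetric in $x$ and $p$. It is annihilated by $Mp\cdot\partial_x$, and so also by $Mx\cdot\partial_p$. Repeated commutators show that it is annihilated by $M^{2j+1}p\cdot\partial_x$ for all $j\ge0$. Since $M^2$ has distinct eigenvalues, $p_i\,\partial a/\partial x_i=0$ for each $i$ in an eigenbasis. Then $a=0$, which proves the claim.

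A point of multiplicity $d$ at $x^1$ would give $D_1=0$. So $m=1$, and $W=c\ln C+P$ with $P$ a polynomial.

Suppose $\deg P=l\ge2$. Apply (19) to $\Phi/x_1^d$ along the hyperplane at infinity, where $F$ has a pole in the direction $\nabla P^{(l)}$. It shows that $\hat a$ has weighted order at least $d$ at a third point $X_3\propto(\nabla P^{(l)}(p),0)$, with $\tau_3=-x_0$. By Euler's identity we can scale $X_3$ so that $\tau_i(X_3)=1=-\tau_3(X_i)$ for $i=1,2$. Then (20) holds for all three pairs, and $D_1=0$. Hence $\nabla P$ is a constant vector $F_0$.

Letting $x\to\infty$ in (3) now gives $a(F_0-x,p)=a(x,p)$. Since $a=G(\tau_1\tau_2,s)$ is even in $x$, it is periodic, and so $F_0\cdot\partial_xa=0$. Here $\tau_1\tau_2=(p\cdot x)^2-(p\cdot x^1)^2$. In the coordinates $(p\cdot x,s)$, the part of this equation odd in $p\cdot x$ gives $(p\cdot F_0)\,\partial G/\partial(\tau_1\tau_2)=0$. Thus $F_0=0$, and Theorem 2 is proved. ∎

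The two theorems leave open the maps that have only integrals of higher degree and whose polar sets are special, for instance unions of lines. Families (II)–(V) all have their poles on lines, which suggests that this is where any further examples should be sought.
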